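\documentclass{amsart}
\usepackage{amssymb, amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ho}{Ho}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\Ch}{{\mathcal C}h}
\newcommand{\dgar}{\mathcal{DGA}_{R}}
\newcommand{\Mod}{\mbox{-}{\mathcal M}od}
\newcommand{\Alg}{\mbox{-}{\mathcal A}lg}
\newcommand{\sm}{\wedge}
\newcommand{\iso}{\cong}

\begin{document}

\title[DGAs and $HR$-algebras in one step]{$HR$-algebra spectra are
differential graded algebras, in one step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small Abstract:
We give a short proof of Shipley's theorem that, over any commutative ring $R$,
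unbounded differential graded algebras and $HR$-algebra spectra are Quillen
equivalent. An explicit formula, built from tensor powers of the cochains on a
simplex, turns a chain complex into an $HR$-module which is an
$\Omega$-spectrum. This functor is lax monoidal, and it is the right adjoint of
a Quillen equivalence both for modules and for algebras. No intermediate model
category is used.
}

\section{Introduction}\label{sec-intro}

A commutative ring $R$ determines a commutative symmetric ring spectrum $HR$.
Shipley proved that the homotopy theory of algebras over $HR$ is that of
unbounded differential graded $R$-algebras~\cite[1.1]{shipley}. Her proof joins
the two sides by three Quillen equivalences, which pass through symmetric
spectra of simplicial modules and symmetric spectra of non-negatively graded
complexes. Much of the work concerns these two intermediate categories. Their
monoid axioms are proved with auxiliary injective model structures, and
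normalization has to be shown to preserve their stable equivalences. She notes
in~\cite[2.6]{shipley} that she had not found a monoidal comparison in one step.

Lurie later proved the corresponding equivalence of
$\infty$-categories~\cite[7.1.2.13, 7.1.4.6]{lurie}. That proof rests on a
recognition theorem for monoidal $\infty$-categories of modules and on the
rectification of coherently associative algebras. To recover Quillen
equivalences from it one also needs the theory of presentations of combinatorial
model categories~\cite{dugger}. Over the rationals, Strickland announced a
one-step monoidal functor from spectra to complexes, found independently by
Schwede and related to de~Rham theory~\cite[Section 1]{strickland}.

Here we compare the two sides directly, for every $R$. Let $E$ be the simplicial
differential graded algebra of normalized cochains on the standard simplices,
and let $V=R[1]\otimes E$. For a chain complex $C$, take cycles of degree zero:
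\[ (KC)_n \ = \ Z_0\bigl(V^{\otimes n}\otimes E\otimes C\bigr). \]
The symmetric group acts by permuting the copies of $V$.

\begin{theorem}\label{thm-main}
Let $R$ be any commutative ring. The formula above defines the right adjoint of
a Quillen equivalence
\[ L\colon HR\Alg \ \rightleftarrows \ \dgar \colon K \]
between $HR$-algebra spectra and unbounded differential graded $R$-algebras.
The underlying functor from chain complexes to $HR$-module spectra is the right
adjoint of a weak monoidal Quillen equivalence.
\end{theorem}

The ring spectrum $HR$ and both model structures are those of~\cite{shipley}, so
this is Shipley's theorem with one adjunction in place of the zig-zag. The proof
is short because $KC$ is always an $\Omega$-spectrum, with homotopy groups that
can be read off from two short exact sequences. Everything else is an induction
starting from the unit. The equivalences for modules over algebras come out on
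the way; see Corollary~\ref{cor-modules}. We do not compare $K$ with Shipley's
composite functor, or treat her supplement on commutative rational algebras.

The ingredients have precedents. Cocycles on simplices are the Eilenberg--Mac
Lane model of $K(R,n)$~\cite{em}. Level zero of $K$ is the Dold--Kan functor with
its Alexander--Whitney product, as in~\cite[Section 2]{emmc}.
Lemma~\ref{lem-cycles} is the dimension shifting familiar from Cartan's
cochain theories~\cite{cartan}. Petersen~\cite{petersen} and Richter and
Sagave~\cite{rs} make cochains strictly commutative by spreading them over
levels on which the symmetric groups act; our use of $V^{\otimes n}$ is closest
to Petersen's tensor powers of a flabby resolution. The passage from modules to
algebras follows the method of Schwede and Shipley~\cite[3.12, 3.17]{emmc}, and
we carry it out in full. What is new, to our knowledge, is the functor $K$ and
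the one-step comparison that it gives. No result of~\cite{shipley} is used.

\section{From chain complexes to $HR$-module spectra}\label{sec-functor}

In this section we list the background that we use, construct $K$, and deduce
Theorem~\ref{thm-main} from four propositions. These are proved in
Sections~\ref{sec-omega} and~\ref{sec-proof}.

Tensor products are taken over $R$, and dimensionwise for simplicial objects. We
write $\Ch$ for the category of $\mZ$-graded chain complexes of $R$-modules,
with the usual signs in its symmetry, and $R[n]$ for a copy of $R$ in degree
$n$. Spectra are symmetric spectra of simplicial sets. Let
$S^1=\Delta[1]/\partial\Delta[1]$ and let $\tR$ be the reduced free $R$-module
functor. Then $HR_n=\tR S^n=(\tR S^1)^{\otimes n}$, with multiplication by
concatenation~\cite[1.2.5]{hss}. An $HR$-module spectrum is the same as a module
over $HR$ in symmetric sequences of pointed simplicial sets. Between
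$HR$-modules, $\sm$ means $\sm_{HR}$.

\subsection{Model structures and free extensions}
We use the elementary theory of simplicial modules, including the Dold--Kan and
Eilenberg--Zilber theorems, and the following standard facts.

\begin{enumerate}
\item[(F1)] In $\Ch$ the weak equivalences are the quasi-isomorphisms and the
fibrations are the surjections; cofibrations are injective. Spectra carry the
stable model structure. On both sides, modules and algebras form model
categories with the underlying weak equivalences and fibrations. Both $\Ch$ and
$HR\Mod$ are cofibrantly generated monoidal model categories with cofibrant
unit. See~\cite[2.3.11, 4.2.13]{hovey}, \cite[5.4.2, 5.4.3]{hss}
and~\cite[4.1, Section 5]{ss}.

\item[(F2)] A map between $\Omega$-spectra is a stable equivalence exactly when
it is a level equivalence, and it is a stable fibration if it is a level
fibration~\cite[Sections 3.4, 4.2]{hss}.

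\item[(F3)] For a ring spectrum $B$, the triangulated category $\Ho(B\Mod)$ has
$B$ as a compact generator. That is, $[B,-]$ preserves coproducts, and a
localizing subcategory containing $B$ is the whole
category~\cite[2.2.1, A.1.1]{stable}.

\item[(F4)] A Quillen adjunction is a Quillen equivalence if the right adjoint
detects weak equivalences between fibrant objects and the derived unit is an
isomorphism~\cite[1.3.16]{hovey}.

\item[(F5)] Work in $HR\Mod$, or in $\Ch$ with $\otimes$ for $\sm$, and let $T$
be the free algebra functor. A {\em free extension} of an algebra $B$ is a
pushout of algebras $B'=B\amalg_{TX}TY$, where $X\to Y$ is a cofibration of
modules. Every cofibrant algebra is a retract of a transfinite composite of free
extensions starting from the unit, and is cofibrant as a module. The module $B'$
is the colimit of a sequence $B=B_0\to B_1\to\cdots$. Each $B_m$ is the union of
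the images of $B_{m-1}$ and of a map
\[ (B\sm Y)^{\sm m}\sm B\longrightarrow B_m \]
whose composite into $B'$ is the multiplication. This map induces an isomorphism
\[ (B\sm Y/X)^{\sm m}\sm B \ \iso \ B_m/B_{m-1}. \]
If $B$ is cofibrant as a module, each $B_{m-1}\to B_m$ is a cofibration.
See~\cite[4.1 and the proof of 6.2]{ss}, where this filtration is used to
construct the model structure on algebras.
\end{enumerate}

\subsection{The functor $K$}
For a simplicial object $M$ in $\Ch$, write $M(k)$ for the complex in simplicial
dimension $k$. Write $M_q$, $Z_qM$ and $H_qM$ for the simplicial modules of
chains, cycles and homology classes of degree $q$. We regard a complex as a
constant simplicial object.

Let $E(k)=N^*(\Delta[k];R)$ be the normalized cochain complex, with the
$i$-cochains in degree $-i$. It is a bounded complex of finitely generated free
modules. The cup product makes $E$ a simplicial differential graded algebra. Its
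unit $R\to E(k)$ is a chain homotopy equivalence for every $k$, and $E(0)=R$.
Put $V=R[1]\otimes E$, and let $s$ be the generator of $R[1]$.

\begin{definition}\label{def-K}
For $C$ in $\Ch$, let $M^nC=V^{\otimes n}\otimes E\otimes C$, with $\Sigma_n$
acting on $V^{\otimes n}$ through the symmetry of $\Ch$. Let $KC$ be the
symmetric sequence with $(KC)_n=Z_0M^nC$, based at $0$.
\end{definition}

Define $M^pC\otimes M^qD\to M^{p+q}(C\otimes D)$ by rearranging the factors,
\[ (V^{\otimes p}\otimes E\otimes C)\otimes(V^{\otimes q}\otimes E\otimes D)
\ \iso \ V^{\otimes p}\otimes V^{\otimes q}\otimes (E\otimes E)\otimes
(C\otimes D), \]
and then applying the cup product $E\otimes E\to E$. This simplicial chain map
is $\Sigma_p\times\Sigma_q$-equivariant. It restricts to natural equivariant
pairings
\[ (KC)_p\sm (KD)_q\longrightarrow K(C\otimes D)_{p+q},\qquad
x\sm y\longmapsto xy . \]
They are associative with unit $1\in (KR)_0$, because the cup product is
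associative and unital.

A $k$-simplex $a$ of $\Delta[1]$ is a monotone function
$\{0,\dots,k\}\to\{0,1\}$, so it can be read as a $0$-cochain on $\Delta[k]$.
This defines a simplicial map $\Delta[1]\to E_0$. The coboundary $da$ vanishes
when $a$ is constant, so we obtain a pointed map
\[ \tau\colon S^1\longrightarrow Z_0V,\qquad \tau(a)=s\otimes da. \]
Define $\iota\colon HR\to KR$ to be $R$-linear in each level, with
\[ \iota(a_1\otimes\cdots\otimes a_n)
=\tau(a_1)\otimes\cdots\otimes\tau(a_n)\otimes 1 . \]
Each $\tau(a_i)$ has degree zero, so no signs arise and $\iota$ is equivariant.
It is also multiplicative and unital.

\begin{lemma}\label{lem-monoidal}
The action $w\cdot x=\iota(w)x$ makes $KC$ an $HR$-module. The pairings induce
maps $\mu\colon KC\sm KD\to K(C\otimes D)$, and $(K,\mu,\iota)$ is a lax
monoidal functor $\Ch\to HR\Mod$.
\end{lemma}

\begin{proof}
The first claim holds because $\iota$ is a map of monoids. Take simplices $x$ of
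$(KC)_p$ and $w$ of $HR_q$ of the same dimension. Then $\iota(w)=v\otimes 1$,
with $v\in V^{\otimes q}$ of degree zero. The product $\iota(w)x$ inserts $v$
before the $p$ factors of $V$ in $x$, and $x\iota(w)$ inserts it after them.
These differ by the block permutation in $\Sigma_{p+q}$. Hence the right action
of $HR$, obtained from the left action by the symmetry of symmetric sequences,
is $x\cdot w=x\iota(w)$. Associativity now gives
\[ (x\cdot w)y=x(w\cdot y)\qquad\text{and}\qquad (w\cdot x)y=w\cdot(xy). \]
So the pairings descend to an $HR$-linear map on the smash product over $HR$.
The associativity and unit axioms for $\mu$ follow from those for the pairings.
\end{proof}

Thus $K$ takes differential graded algebras $A$ to $HR$-algebras. Given a map of
$HR$-algebras $B\to KA$, it also takes $A$-modules to $B$-modules.

\begin{lemma}\label{lem-adjoints}
The functors $K\colon\dgar\to HR\Alg$ and $K\colon A\Mod\to B\Mod$ have left
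adjoints, denoted $L$ and $\Lambda$ respectively.
\end{lemma}

\begin{proof}
All four categories are many-sorted varieties of finitary algebras, with one
sort for each degree, or for each level and simplicial dimension. So they are
locally presentable~\cite[3.7]{ar}, and their limits and filtered colimits are
computed on underlying sets. Since $V(k)^{\otimes n}\otimes E(k)$ is a bounded
complex of finitely generated free modules, $K$ preserves limits and filtered
colimits. Any such functor between locally presentable categories has a left
adjoint~\cite[1.66]{ar}.
\end{proof}

\begin{remark}
The obvious candidate for level $n$ is $Z_0(R[n]\otimes E\otimes C)$, with
structure maps given by the cup product with $da$. This is not a symmetric
spectrum, since $da\cup db\neq -db\cup da$ in general. In
Definition~\ref{def-K} each suspension coordinate has its own copy of $E$, so
$da$ and $db$ are never multiplied. The one further copy of $E$ gives level zero
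the right homotopy type.
\end{remark}

\subsection{Statements of results}
The first proposition is the only calculation. It is proved in
Section~\ref{sec-omega}.

\begin{proposition}\label{prop-omega}
\mbox{}
\begin{enumerate}
\item For every complex $C$, the spectrum $KC$ is an $\Omega$-spectrum, and
$\pi_j(KC)_n\iso H_{j-n}C$ naturally in $C$, for all $j,n\geq 0$.
\item $K$ takes surjections to level fibrations.
\item The map $\iota\colon HR\to KR$ is a level equivalence.
\end{enumerate}
\end{proposition}

By (F2), it follows that $K$ preserves fibrations, and that it preserves and
detects weak equivalences. So both adjunctions of Lemma~\ref{lem-adjoints} are
Quillen adjunctions. Every complex is fibrant, so on cofibrant objects their
derived units are the ordinary units, which we denote by $\eta$. The next three
propositions are proved, in this order, in Section~\ref{sec-proof}.

\begin{proposition}\label{prop-modules}
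If the map of $HR$-algebras $B\to KA$ is a stable equivalence, then
$\Lambda\colon B\Mod\rightleftarrows A\Mod\colon K$ is a Quillen equivalence.
Moreover $\Lambda B\iso A$, and $\eta_B$ is the given map. In particular,
$\iota$ gives a Quillen equivalence
$\Lambda\colon HR\Mod\rightleftarrows\Ch\colon K$.
\end{proposition}

For a map of $HR$-modules $f\colon X\to KC$, write
$f^\flat\colon\Lambda X\to C$ for its adjoint. Call $f$ a {\em comparison} if
$X$ and $C$ are cofibrant and $f$ is a stable equivalence. By
Proposition~\ref{prop-modules}, the last condition may be replaced by the
condition that $f^\flat$ is a quasi-isomorphism. The {\em product} of
$f\colon X\to KC$ and $g\colon Y\to KD$ is
\[ f\cdot g=\mu\circ(f\sm g)\colon X\sm Y\longrightarrow K(C\otimes D). \]

\begin{proposition}\label{prop-products}
A product of comparisons is a comparison.
\end{proposition}

\begin{proposition}\label{prop-algebras}
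If $B$ is a cofibrant $HR$-algebra, then $\eta_B\colon B\to KLB$ is a
comparison.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Proposition~\ref{prop-omega}, $(L,K)$ is a Quillen adjunction and $K$ detects
weak equivalences. The derived unit is an isomorphism by
Proposition~\ref{prop-algebras}. So $(L,K)$ is a Quillen equivalence by (F4).

On modules, $(\Lambda,K)$ is a Quillen equivalence by
Proposition~\ref{prop-modules}, and $K$ is lax monoidal. The units being
cofibrant, the pair is weak monoidal in the sense of~\cite[3.6]{emmc} when
$\iota^\flat\colon\Lambda HR\to R$ and
$(\eta_X\cdot\eta_Y)^\flat\colon\Lambda(X\sm Y)\to\Lambda X\otimes\Lambda Y$
are quasi-isomorphisms for all cofibrant $X$ and $Y$. This holds by
Propositions~\ref{prop-modules} and~\ref{prop-products}.
\end{proof}

\subsection{Extension to modules}
The derived functors in Theorem~\ref{thm-main} are $K$ and $Lc$, where $c$ is
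cofibrant replacement of $HR$-algebras. Both preserve the homotopy theory of
modules; compare~\cite[2.15]{shipley}.

\begin{corollary}\label{cor-modules}
For a differential graded algebra $A$, the model categories $A\Mod$ and $KA\Mod$
are Quillen equivalent. For an $HR$-algebra $B$, so are $B\Mod$ and $LcB\Mod$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop-modules} to the identity of $KA$ and to
$cB\to KLcB$. In the second case, use also that the stable equivalence of ring
spectra $cB\to B$ induces a Quillen equivalence on modules~\cite[5.4.5]{hss}.
\end{proof}

\section{Cycles in simplicial chain complexes}\label{sec-omega}

In this section we prove Proposition~\ref{prop-omega}. Call a simplicial object
$M$ in $\Ch$ {\em admissible} if, for every $q$, the simplicial module $H_qM$ is
constant and $\pi_jM_q=0$ for all $j\geq 0$.

\begin{lemma}\label{lem-admissible}
Suppose that every $H_qM$ is constant. Then $E\otimes M$ is admissible, and the
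map $M\to E\otimes M$, $x\mapsto 1\otimes x$, is an isomorphism on every $H_q$.
\end{lemma}

\begin{proof}
The claims about homology hold because each $R\to E(k)$ is a chain homotopy
equivalence. The simplicial module $(E\otimes M)_q$ is the direct sum of the
$E_{-i}\otimes M_{q+i}$ for $i\geq 0$. Let $D^{i+1}$ be the contractible complex
with a copy of $R$ in degrees $i+1$ and $i$. An $i$-cochain on $\Delta[k]$ is
the same as a chain map $N_*(\Delta[k];R)\to D^{i+1}$. So $E_{-i}$ corresponds
to $D^{i+1}$ under the Dold--Kan equivalence. By the Eilenberg--Zilber theorem,
the normalization of $E_{-i}\otimes M_{q+i}$ is chain homotopy equivalent to
$D^{i+1}\otimes N(M_{q+i})$, which is contractible.
\end{proof}

\begin{lemma}\label{lem-cycles}
If $M$ is admissible, then for $j\geq 0$ the inclusion of the boundaries and the
connecting homomorphism give isomorphisms
\[ \pi_{j+1}Z_{q-1}M\ \xleftarrow{\ \iso\ }\ \pi_{j+1}(dM_q)\
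\xrightarrow[\iso]{\ \partial\ }\ \pi_jZ_qM . \]
Moreover, $\pi_jZ_0M\iso H_jM(0)$ naturally in $M$.
\end{lemma}

\begin{proof}
Consider the short exact sequences of simplicial modules
\begin{gather*}
0\to Z_qM\to M_q\to dM_q\to 0,\\
0\to dM_q\to Z_{q-1}M\to H_{q-1}M\to 0 .
\end{gather*}
Since $\pi_*M_q=0$, the first shows that $\partial$ is an isomorphism and that
$\pi_0(dM_q)=0$. Since $H_{q-1}M$ is constant, the second then gives the other
displayed isomorphism, and also $\pi_0Z_{q-1}M\iso H_{q-1}M(0)$. Therefore
\[ \pi_jZ_0M\iso\pi_{j-1}Z_1M\iso\cdots\iso\pi_0Z_jM\iso H_jM(0). \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-omega}]
(1) We have $M^0C=E\otimes C$ and $M^{n+1}C=R[1]\otimes E\otimes M^nC$. So every
$M^nC$ is admissible, by Lemma~\ref{lem-admissible} and induction. In simplicial
dimension zero, $M^nC$ is $R[n]\otimes C$. Lemma~\ref{lem-cycles} thus gives
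$\pi_j(KC)_n\iso H_{j-n}C$.

Each level of $KC$ is a simplicial group, hence a Kan complex. Put $M=M^nC$ and
$P=E\otimes M$. Deleting the symbol $s$ identifies $(KC)_{n+1}$ with $Z_{-1}P$,
and the structure map becomes
\[ \sigma\colon S^1\sm Z_0M\longrightarrow Z_{-1}P,\qquad
a\sm x\longmapsto da\otimes x=d(a\otimes x). \]
Base $\Delta[1]$ at the vertex $0$, so that $\Delta[1]\sm Z_0M$ is the cone on
$Z_0M$. The following diagram commutes.
\[
\begin{CD}
Z_0M @>>> \Delta[1]\sm Z_0M @>>> S^1\sm Z_0M\\
@V{x\mapsto 1\otimes x}VV @VV{a\sm x\mapsto a\otimes x}V @VV{\sigma}V\\
Z_0P @>>> P_0 @>{d}>> dP_0
\end{CD}
\]
For a class in $\pi_jZ_0M$, the middle map lifts the image of its suspension to
a disk in $P_0$, and the boundary of this disk is given by the left map. So the
composite
\[ \pi_jZ_0M\longrightarrow\pi_{j+1}(S^1\sm Z_0M)\xrightarrow{\ \sigma_*\ }
\pi_{j+1}(dP_0)\xrightarrow{\ \partial\ }\pi_jZ_0P \]
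is, up to sign, induced by $x\mapsto 1\otimes x$. It is an isomorphism by
Lemma~\ref{lem-admissible} and the naturality in Lemma~\ref{lem-cycles}. That
lemma also shows that $\partial$ and $\pi_{j+1}(dP_0)\to\pi_{j+1}Z_{-1}P$ are
isomorphisms. Hence the adjoint $Z_0M\to\Omega Z_{-1}P$ of $\sigma$ is an
isomorphism on $\pi_j$ at the base point for all $j\geq 0$. It is a homomorphism
of simplicial groups, so it is a weak equivalence.

(2) Let $C\to C''$ be a surjection with kernel $C'$. The functor $M^n$ is exact,
because $V^{\otimes n}\otimes E$ consists of free modules. So we have an exact
sequence of simplicial modules
\[ Z_0M^nC\longrightarrow Z_0M^nC''\longrightarrow H_{-1}M^nC' . \]
The last term is constant, so its normalization vanishes in positive degrees.
Normalization is exact, so the first map is surjective on normalized chains in
positive degrees. Such a map is a Kan fibration~\cite[III.2.11]{gj}.

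(3) Both $HR$ and $KR$ are $\Omega$-spectra whose $n$th level has homotopy only
in degree $n$. The structure maps identify this group with $\pi_0$ of level
zero. In level zero, $\iota$ is the unit $R\to Z_0E$. This is an isomorphism,
since the $0$-cocycles on a simplex are the constant functions.
\end{proof}

\section{Proofs of Propositions~\ref{prop-modules}, \ref{prop-products}
and~\ref{prop-algebras}}\label{sec-proof}

Each of the three statements is checked on a free module of rank one and then
extended, by (F3) for modules and by (F5) for algebras.

\begin{proof}[Proof of Proposition~\ref{prop-modules}]
Let $C$ be an $A$-module. Maps of $B$-modules $B\to KC$ correspond to vertices
of $(KC)_0$. These are the elements of $Z_0C$, which correspond to maps of
$A$-modules $A\to C$. So $\Lambda B\iso A$. The map $\eta_B\colon B\to KA$ is
the $B$-linear map sending $1$ to $1$, which is the given stable equivalence.

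The left derived functor $\overline{\Lambda}$ is exact and preserves coproducts.
Consider the objects $X$ of $\Ho(B\Mod)$ for which
\[ \overline{\Lambda}\colon[\Sigma^jB,X]\longrightarrow
[\overline{\Lambda}\Sigma^jB,\overline{\Lambda}X]\iso H_j(\overline{\Lambda}X) \]
is bijective for all $j\in\mZ$. They form a localizing subcategory, by the five
lemma and because both sides preserve coproducts. By adjunction, the displayed
map is obtained by applying $[\Sigma^jB,-]$ to the derived unit at $X$. Since
$B$ is a generator, the subcategory consists exactly of the objects at which the
derived unit is an isomorphism. It contains $B$, so it contains every object by
(F3). Since $K$ detects weak equivalences, (F4) applies.
\end{proof}

From here on, $\Lambda$ denotes the left adjoint $HR\Mod\to\Ch$.

\begin{proof}[Proof of Proposition~\ref{prop-products}]
Fix a comparison $g\colon Y\to KD$, and consider the natural map
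\[ \theta_X=(\eta_X\cdot g)^\flat\colon
\Lambda(X\sm Y)\longrightarrow\Lambda X\otimes D . \]
Since $Y$ and $D$ are cofibrant, both sides are left Quillen functors of $X$. On
cofibrant modules they therefore preserve weak equivalences and coproducts, and
they take cofiber sequences to short exact sequences. So the cofibrant $X$ for
which $\theta_X$ is a quasi-isomorphism determine a localizing subcategory of
$\Ho(HR\Mod)$. It contains $HR$, because $\eta_{HR}=\iota$ and hence
$\theta_{HR}=g^\flat$. By (F3), $\theta_X$ is a quasi-isomorphism for every
cofibrant $X$.

Now let $f\colon X\to KC$ be a comparison. Then $X\sm Y$ and $C\otimes D$ are
cofibrant, and the naturality of $\mu$ gives
$(f\cdot g)^\flat=(f^\flat\otimes D)\circ\theta_X$. The map $f^\flat\otimes D$
is a quasi-isomorphism, since $-\otimes D$ is left Quillen and $f^\flat$ is a
weak equivalence between cofibrant complexes.
\end{proof}

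\begin{proof}[Proof of Proposition~\ref{prop-algebras}]
If $B$ is a cofibrant algebra then so is $LB$, and both are cofibrant as
modules. So we must show that the natural map
$\eta_B^\flat\colon\Lambda B\to LB$ is a quasi-isomorphism. This holds for the
initial algebra $HR$, since $L(HR)=R$ and the unit is $\iota$. The property
passes to retracts. It also passes to filtered colimits, because $\Lambda$, $L$,
homology and the forgetful functors preserve them. By (F5) it remains to treat a
free extension $B'=B\amalg_{TX}TY$ of a cofibrant algebra $B$ for which $\eta_B$
is a comparison.

Put $A=LB$ and $A'=LB'$. Since $K$ commutes with the forgetful functors, we have
$LT\iso T\Lambda$. So $A'$ is the free extension
$A\amalg_{T\Lambda X}T\Lambda Y$. The algebra map $\eta_{B'}\colon B'\to KA'$
restricts to
\[ B\xrightarrow{\ \eta_B\ }KA\longrightarrow KA'\qquad\text{and}\qquad
Y\xrightarrow{\ \eta_Y\ }K\Lambda Y\longrightarrow KA' . \]
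Hence the following square commutes, where the vertical maps are given by
multiplication.
\[
\begin{CD}
(B\sm Y)^{\sm m}\sm B @>{(\eta_B\cdot\eta_Y)^m\cdot\eta_B}>>
K\bigl((A\otimes\Lambda Y)^{\otimes m}\otimes A\bigr)\\
@VVV @VVV\\
B' @>{\eta_{B'}}>> KA'
\end{CD}
\]

Let $B_m$ and $A_m$ be the filtrations of (F5). The map $A_m\to A'$ is a
cofibration, so it is injective, and $KA_m$ is a submodule of $KA'$. The right
vertical map lands in $KA_m$, and $B_m$ is covered by $B_{m-1}$ and the upper
left corner. By induction, $\eta_{B'}$ restricts to compatible maps
$\eta_m\colon B_m\to KA_m$, with $\eta_0=\eta_B$. These induce maps
\[ \overline{\eta}_m\colon B_m/B_{m-1}\longrightarrow K(A_m/A_{m-1}). \]
Use the isomorphisms of (F5), together with
$\Lambda Y/\Lambda X\iso\Lambda(Y/X)$, to identify the source and target. Then
\[ \overline{\eta}_m=(\eta_B\cdot\eta_{Y/X})^m\cdot\eta_B . \]
Indeed, by the square and the naturality of $\mu$, the two sides agree after
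composing with the surjection from $(B\sm Y)^{\sm m}\sm B$. The module $Y/X$ is
cofibrant, so $\eta_{Y/X}$ is a comparison by Proposition~\ref{prop-modules}.
Thus $\overline{\eta}_m$ is a comparison by Proposition~\ref{prop-products}.

Passing to adjoints gives a map of short exact sequences of complexes.
\[
\begin{CD}
0 @>>> \Lambda B_{m-1} @>>> \Lambda B_m @>>> \Lambda(B_m/B_{m-1}) @>>> 0\\
@. @VV{\eta_{m-1}^\flat}V @VV{\eta_m^\flat}V @VV{\overline{\eta}_m^\flat}V @.\\
0 @>>> A_{m-1} @>>> A_m @>>> A_m/A_{m-1} @>>> 0
\end{CD}
\]
By the five lemma and induction on $m$, every $\eta_m^\flat$ is a
quasi-isomorphism. Hence so is their colimit
$\eta_{B'}^\flat\colon\Lambda B'\to A'$.
\end{proof}

\end{document}
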